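\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\by}{\mathbf y}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
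\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Primitive Divisors in Orbits]{Primitive Prime Divisors in Orbits
of Power and Chebyshev Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational function over a number field which is conjugate to a
power map or to a Chebyshev polynomial, and for which $0$ is not exceptional.
We prove, unconditionally and effectively, that all but finitely many terms of
every infinite orbit of $f$ have a primitive prime divisor. This applies, for
example, to the sequence $2^{2^n}+3$. Outside the cases of classical Zsigmondy
type, the statement was known only under the $abc$ conjecture. For maps
conjugate to power maps our bound does not depend on the starting point. For
such polynomials we deduce an effective height bound for the points whose
orbits satisfy a multiplicative relation, of any length, modulo $\cS$-units.
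\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\K$ be a number field and let $x_0,x_1,\ldots$ be a sequence in
$\K\cup\{\infty\}$. A prime ideal $\fp$ is a \textit{primitive divisor} of a
term $x_n\ne0,\infty$ if $\ord_\fp x_n>0$, while $\ord_\fp x_m\le0$ for all
$m<n$ with $x_m\neq0,\infty$. By theorems of Zsigmondy~\cite{Zs} and
Schinzel~\cite{Sch}, if $a\in\K^*$ is not a root of unity, then $a^n-1$ has a
primitive divisor for all large $n$.

Now let $f\in\K(X)$ have degree at least $2$, write $f^{(n)}$ for its $n$th
iterate, and let $\alpha\in\K$ be \textit{wandering}, that is, have an infinite
orbit. The \textit{dynamical Zsigmondy conjecture} predicts that
$f^{(n)}(\alpha)$ has a primitive divisor for all large $n$, unless $0$ is
\textit{exceptional}, that is, has a finite backward orbit.
See~\cite[Section~20]{Survey} for a survey of this circle of problems.

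Gratton, Nguyen and Tucker~\cite{GNT} have derived the prediction from the $abc$
conjecture. It is known unconditionally when $0$ is preperiodic, by work of
Ingram and Silverman~\cite{IS}, Rice~\cite{Rice} and Faber and
Granville~\cite{FG}. It is also known for the orbit of the critical point $0$ of
$X^r+c$ over $\Q$, see~\cite{DH,Kr}. In these cases one can tell to what power
an old prime reappears in a later term. In general the old primes dividing
$f^{(n)}(\alpha)$ have a small product, but they might occur to very high
powers, see the discussion in~\cite{Gr}. This obstacle is already present for
\begin{equation}\label{eq:example}
 f(X)=(X-3)^2+3,\qquad f^{(n)}(5)=2^{2^n}+3 .
\end{equation}

For general polynomials with integral coefficients, Li and
Shparlinski~\cite[Theorem~2.5]{LS} use linear forms in logarithms to find a
prime which divides $f^{(n)}(\alpha)$ but none of the preceding
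$\lfloor c\log n\rfloor$ terms. They also bound the height of the integral points
$\alpha$ having two iterates which are multiplicatively dependent modulo
$\cS$-units. This is an effective form of a theorem of B\'erczes, Ostafe,
Shparlinski and Silverman~\cite{BOSS}. Both results of~\cite{LS} come from a
bound on the $\cS$-height of polynomial values, whose strength decays at least
exponentially with the number of primes in $\cS$.

\subsection{New results}
We prove the dynamical Zsigmondy conjecture, in effective form, for all maps
conjugate to a power map or a Chebyshev polynomial, see
Theorem~\ref{thm:dyn}. To our knowledge these are the first maps with $0$
wandering for which it is proved for all starting points. The conjecture for
other maps, including Latt\`es maps, remains open.

We also obtain Zsigmondy theorems for $F(a^{r^n})$, where $F$ is a polynomial,
and for all lacunary subsequences of $a^n-b$, see Theorems~\ref{thm:poly}
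and~\ref{thm:lac}. For polynomials conjugate to power maps,
Theorem~\ref{thm:mult} extends the finiteness results of~\cite{BOSS,LS} from two
iterates to the whole orbit.

The main step is Theorem~\ref{thm:Spart}. It bounds the part of $a^N-b_1$
composed of the primes which divide $a^M-b_2$, however many such primes there
are. The point is that an old prime comes with a second congruence, which can
play the role of the auxiliary approximation in the Thue--Siegel principle,
compare~\cite{Bom}. An estimate for two logarithms, of the kind due to Bugeaud
and Laurent~\cite{BL} and Bugeaud~\cite{Bug}, then saves a factor $\log N$ over
the trivial bound. An orbit has about $\log N$ earlier terms, so this just fails
to suffice.

For the missing factor we use ideas from the recent work of Zhang~\cite{Zh} and
Pasten~\cite{Pa} on subexponential $abc$ bounds, in the form presented
in~\cite{Pa}. From there we take the shape of the interpolation determinant, the
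zero estimate by reduction modulo an auxiliary prime $q$, the construction of
auxiliary numbers by the pigeonhole principle, and the averaging over $q$.
Auxiliary numbers were used earlier to improve $p$-adic bounds by
Stewart~\cite{St}. We need this saving and the factor $\log N$ at the same time.
For this purpose we prove a height inequality for an arbitrary convex body,
Lemma~\ref{lem:convex}, and verify its hypothesis by a covering argument in the
plane. We give full proofs, and assume no result of~\cite{Pa,Zh}.

\subsection{General notation and conventions}
We write $d=[\K:\Q]$ and let $\fo$ be the ring of integers of $\K$. Finite places
are identified with prime ideals. The letter $\cS$ denotes a finite set of places
which includes the infinite ones, and $\fo_\cS$ and $\fo_\cS^*$ are the
corresponding ring of integers and group of units.

We normalise the absolute values by $\|x\|_v=|x|_v^{[\K_v:\Q_v]/d}$, where
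$|\cdot|_v$ extends a usual absolute value of $\Q$, so that the product formula
holds. For a set $\cT$ of places we put
\[
 h_\cT(x)=\sum_{v\in\cT}\log\max\{1,\|x\|_v\}.
\]
The sum over all places is the height $h(x)$. For an ideal $\fa\ne0$ of $\fo$ of
norm $\Nm\fa$, and for $x\in\K^*$, we put
\[
 \deg\fa=\frac1d\log\Nm\fa,\qquad \supp(x)=\{\fp:~\ord_\fp x>0\}.
\]
The congruence $x\equiv1\pmod\fa$ means that $\ord_\fp(x-1)\ge\ord_\fp\fa$ for
all $\fp\mid\fa$. The Chebyshev polynomials are defined by
$T_r(X+X^{-1})=X^r+X^{-r}$. Conjugacy always refers to
$\mathrm{PGL}_2(\overline\K)$. We write $\ee(x)=\exp(2\pi ix)$, and $|\bu|$ for
the sum of the absolute values of the coordinates of a vector $\bu$.

The positive constants $c_1,c_2,\ldots$ are effectively computable in terms of
their arguments. The constants implied by $O$, $\ll$ and $\gg$, and by the words
``large'' and ``small'', are effective too. They may depend on $\K$, but never on
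$a$. We often use that $h(a)\gg1$ if $a\in\K^*$ is not a root of unity.

\section{Main Results}

\subsection{The part of a binomial supported on the primes of another}
The trivial bound for the left-hand sides below is $Nh(a)+O(1)$.

\begin{theorem}\label{thm:Spart}
Let $a,b_1,b_2\in\K^*$, where $a$ is not a root of unity. Let $M$ and $N\ge3$ be
integers with $|M|\le N$ such that
\[
 z=a^N/b_1\qquad\text{and}\qquad w=a^M/b_2
\]
are multiplicatively independent, and let $\cT=\supp(w-1)$. Then
\begin{equation}\label{eq:first}
 h_\cT\left((z-1)^{-1}\right)\le c_1(\K,b_1,b_2)\,\frac{Nh(a)}{\log N}.
\end{equation}
If moreover $0<\varepsilon<1/2$, $N\ge c_2(\K,b_1,b_2,\varepsilon)$ and
$N^\varepsilon\le|M|\le N^{1-\varepsilon}$, then
\begin{equation}\label{eq:second}
 h_\cT\left((z-1)^{-1}\right)\le
 \varepsilon\,c_1(\K,b_1,b_2)\,\frac{Nh(a)}{\log N}.
\end{equation}
\end{theorem}

\subsection{Primitive divisors}
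Our principal result is the following.

\begin{theorem}\label{thm:dyn}
Let $f\in\K(X)$ be conjugate to $X^{\pm r}$ or to $\pm T_r$, where $r\ge2$, and
suppose that $0$ is not exceptional for $f$. Let $\alpha\in\K$ be wandering. Then
$f^{(n)}(\alpha)$ has a primitive divisor outside $\cS$ for every
$n\ge c_3(\K,f,\cS,\alpha)$. If $f$ is conjugate to $X^{\pm r}$, then $c_3$ can
be chosen independently of $\alpha$.
\end{theorem}

The condition on $0$ is necessary. If $0$ is exceptional, then, apart from
finitely many primes, every prime divisor of $f^{(n+2)}(\alpha)$ divides
$f^{(n)}(\alpha)$. We derive Theorem~\ref{thm:dyn} from a more general statement.

\begin{theorem}\label{thm:poly}
Let $F\in\K[X]$ be non-constant with $F(0)\ne0$, and let $r$ be an integer with
$|r|\ge2$. Suppose that $a\in\K^*$ is not a root of unity. Then the term
$x_n=F(a^{r^n})$ has a primitive divisor outside $\cS$ for every
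$n\ge c_4(\K,F,r,\cS)$.
\end{theorem}

For binomials the exponents need not form a geometric progression.

\begin{theorem}\label{thm:lac}
Let $a,b\in\K^*$ be multiplicatively independent, let $\kappa>1$, and let
$u_0,u_1,\ldots$ be positive integers with $u_{n+1}\ge\kappa u_n$ for all $n$.
Then the term $x_n=a^{u_n}-b$ has a primitive divisor outside $\cS$ whenever
$u_n\ge c_5(\K,b,\kappa,\cS)$.
\end{theorem}

\subsection{Application to multiplicatively dependent orbits}
In the next result the length of the relation is not bounded, and $\alpha$ need
not be integral.

\begin{theorem}\label{thm:mult}
Let $f\in\K[X]$ be conjugate to $X^r$, where $r\ge2$, and suppose that $0$ is not
periodic. Let $\alpha\in\K$ satisfy $h(\alpha)>c_6(\K,f,\cS)$. Then the orbit of
$\alpha$ avoids $0$, and for every $n$ with $r^n\ge3$ the term $f^{(n)}(\alpha)$
has a primitive divisor outside $\cS$. Moreover, for every such $n$ and all
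integers $k_0,\ldots,k_n$ with $k_n\ne0$ we have
\[
 \alpha^{k_0}f(\alpha)^{k_1}\cdots f^{(n)}(\alpha)^{k_n}\notin\fo_\cS^*.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:Spart}}

\subsection{Preliminaries}
In this section implied constants may depend on $\K$, $b_1$ and $b_2$. Any
dependence on $\varepsilon$ is indicated.

We need the following special case of the theorems of Matveev~\cite{Mat} and
Yu~\cite{Yu} on linear forms in logarithms, see also~\cite[Section~3.2]{EG}.

\begin{lemma}\label{lem:logs}
Let $a\in\K^*$ not be a root of unity, let $N\ge3$ and let $z=a^N/b_1\ne1$. Then
for every infinite place $v$ and every prime ideal $\fp$,
\begin{align*}
 -\log\|z-1\|_v&\le c_7(\K,b_1)\,h(a)\log N,\\
 \ord_\fp(z-1)&\le c_7(\K,b_1)\,(\Nm\fp)\,h(a)\log N.
\end{align*}
\end{lemma}

The next lemma is used to choose the auxiliary prime. It has no upper bound on
$Y$, and this is what makes our results uniform in $a$.

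\begin{lemma}\label{lem:primes}
Let $0<\varepsilon<1/2$ and let $M,N$ be integers, with $N$ large in terms of
$\varepsilon$ and $N^\varepsilon\le|M|\le N^{1-\varepsilon}$. Let
$Y\ge N^{1-\varepsilon}$. Let $\cB\subseteq\R/\Z$, and let $\mu$ be the measure
of the set of points within distance $N^{-\varepsilon/2}$ of $\cB$. Then the
proportion of the primes $q\in(Y,2Y]$ for which $qM/N\in\cB$ is
$O_\varepsilon(\mu)$.
\end{lemma}

\begin{proof}
Divide $\R/\Z$ into arcs of length $\ell=1/\lceil N^{\varepsilon/2}\rceil$. At
most $\mu/\ell$ of them meet $\cB$, and there are $\gg Y/\log Y$ primes in
$(Y,2Y]$. So it suffices to show that a given arc contains $qM/N$ for
$O_\varepsilon(\ell Y/\log Y)$ of these primes. The real numbers $x$ with $xM/N$
in the arc form intervals of length
\[
 Z=\ell N/|M|\ge N^{\varepsilon/2}/2,
\]
repeated with period $N/|M|\le Y$. We use the Brun--Titchmarsh
inequality~\cite{MV}: an interval of positive numbers of length $A>Q$ contains at
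most $2A/(\varphi(Q)\log(A/Q))$ primes from a given reduced class modulo $Q$.

Suppose that $Y\le N^2$. Then $O(Y|M|/N)$ of our intervals meet $(Y,2Y]$, and
each contains $O(Z/\log Z)=O_\varepsilon(Z/\log Y)$ primes, as required.

Suppose that $Y>N^2$, so that $q\nmid N$. Modulo $N$ there are $|M|$ intervals.
By inclusion and exclusion, each contains at most
$Z\varphi(N)/N+2^{\omega(N)}\le2Z\varphi(N)/N$ integers coprime to $N$, where
$\omega(N)$ is the number of prime divisors of $N$. Hence $q$ lies in one of at
most $2\ell\varphi(N)$ reduced classes modulo $N$. Each class contains
$O(Y/(\varphi(N)\log Y))$ primes from $(Y,2Y]$.
\end{proof}

\subsection{An interpolation determinant}\label{sec:det}
In this subsection and the next, $k$ and $q$ are positive integers, $\fa\neq0$ is
an ideal of $\fo$, and $z,\gamma_1,\ldots,\gamma_k$ are any elements of $\K^*$
with
\begin{equation}\label{eq:cong}
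 z\equiv1\pmod{\fa^q},\qquad \gamma_1\equiv\cdots\equiv\gamma_k\equiv1\pmod\fa.
\end{equation}
They need not be multiplicatively independent. For
$\bu=(x,\by)\in\Z\times\Z^k$ put
\[
 \psi(\bu)=z^x\gamma_1^{y_1}\cdots\gamma_k^{y_k}.
\]
Let $\psi_v$ be the linear form on $\R^{k+1}$ which extends
$\bu\mapsto\log\|\psi(\bu)\|_v$. For a non-empty compact set
$\Omega\subseteq\R^{k+1}$ we define
\[
 h(\Omega)=\sum_v\max_{\bu\in\Omega}\psi_v(\bu).
\]
This quantity is monotone under inclusion, homogeneous under dilation and
additive under sums of sets.

Give the variable $x$ weight $q$ and each $y_i$ weight $1$. Let $\cP_D$ be the
space of polynomials in $\K[x,\by]$ of weighted degree less than $D$. It has the
basis
\[
 A_{\mu,\nu}(x,\by)=\binom x\mu\binom{y_1}{\nu_1}\cdots\binom{y_k}{\nu_k},
 \qquad q\mu+|\nu|<D.
\]
We say that a subset of $\Z^{k+1}$ \textit{determines} $\cP_D$ if no non-zero
element of $\cP_D$ vanishes on it. The following is a variant
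of~\cite[Lemma~3.1]{Pa}.

\begin{lemma}\label{lem:det}
Let $1\le E\le D$ be integers. Suppose that the finite set
$\Sigma_0\subseteq\Z^{k+1}$ determines $\cP_{D+E-1}$ and that $\bu_0\in\Z^{k+1}$
satisfies $\psi(\bu_0)\ne1$. Put $\Sigma=\Sigma_0\cup(\Sigma_0+\bu_0)$, and let
$B\ge1$ be such that $|\bu|\le BD$ on $\Sigma$. Then
\[
 (D-E+1)\deg\fa\le h(\Sigma)+\frac{n_0}{n_1}\left(D\log(6B)+\log n_0\right),
\]
where $n_1=\dim\cP_E$ and $n_0=\dim\cP_D+\dim\cP_E$.
\end{lemma}

\begin{proof}
Consider the matrix with columns indexed by $\Sigma$ whose $n_0$ rows are the
functions
\[
 A_{\mu,\nu}\quad(q\mu+|\nu|<D)\qquad\text{and}\qquad
 \psi A_{\mu,\nu}\quad(q\mu+|\nu|<E).
\]
We claim that the rows are linearly independent. Suppose that $P+\psi G=0$ on
$\Sigma$, where $P\in\cP_D$ and $G\in\cP_E$. Then the polynomial
\[
 P(\bu+\bu_0)G(\bu)-\psi(\bu_0)P(\bu)G(\bu+\bu_0)\in\cP_{D+E-1}
\]
vanishes on $\Sigma_0$, and hence identically. A translation does not change the
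part of highest weight of a polynomial, and $\psi(\bu_0)\ne1$. So one of $P,G$ is
zero. The other then vanishes on $\Sigma_0$ and is zero too. This proves the
claim. Let $\Delta\ne0$ be a minor of order $n_0$.

Let $\fp\mid\fa$. For $\bu\in\Z^{k+1}$ we have the $\fp$-adically convergent
expansion
\[
 \psi(\bu)=\sum_{\mu,\nu}A_{\mu,\nu}(\bu)(z-1)^\mu
 \prod_{i=1}^k(\gamma_i-1)^{\nu_i}.
\]
Let $\Psi$ be the sum of the terms with $q\mu+|\nu|\le D-E$. By~\eqref{eq:cong},
all values of $\psi-\Psi$ on $\Z^{k+1}$ have order at least $(D-E+1)\ord_\fp\fa$.
Since $\Psi\cP_E\subseteq\cP_D$, we may replace $\psi$ by $\psi-\Psi$ in the last
$n_1$ rows without changing $\Delta$. The other rows have entries in $\Z$.
Therefore
\[
 \ord_\fp\Delta\ge n_1(D-E+1)\ord_\fp\fa .
\]
Note that $\psi_v=0$ at these places. At every other finite place we have
$\log\|\Delta\|_v\le n_1\max_\Sigma\psi_v$.

Next, $|A_{\mu,\nu}(\bu)|$ is at most the coefficient of $X^{\mu+|\nu|}$ in
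$(1-X)^{-|\bu|}$. Evaluating this series at $X=1/(B+1)$, we obtain
\[
 |A_{\mu,\nu}(\bu)|\le(B+1)^D(1+1/B)^{BD}\le(6B)^D
\]
for $\bu\in\Sigma$ and $q\mu+|\nu|<D$. So at an infinite place
\[
 |\Delta|_v\le n_0!\,(6B)^{Dn_0}\max_{\bu\in\Sigma}|\psi(\bu)|_v^{n_1}.
\]
The result now follows from the product formula for $\Delta$.
\end{proof}

\subsection{Interpolation modulo a prime}
Now assume that $q$ is prime, and put $\Lambda_q=q^{-1}\Z\times\Z^k$. We call a
compact convex set $\cC\subseteq\R^{k+1}$ \textit{admissible} if $0\in\cC$ and
the set $\Lambda_q\cap(\cC-\cC)$ generates the group $\Lambda_q$. The proof of
the next lemma follows the idea of~\cite[Lemma~2.1]{Pa}, which is attributed
there to~\cite{Zh}.

\begin{lemma}\label{lem:zero}
If $\cC$ is admissible, then for every $D\ge1$ the set of points of $\Z^{k+1}$ in
$\Omega=(D+q)\cC+[0,1]^{k+1}$ determines $\cP_D$.
\end{lemma}

\begin{proof}
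Suppose that a non-zero $P\in\cP_D$ vanishes on this set. Expanding in a basis of
$\K$ over $\Q$ and scaling, we may assume that the coordinates of $P$ in the
basis $A_{\mu,\nu}$ are coprime integers. These coordinates are iterated
differences of $P$ at the origin, so some value of $P$ on $\Z^{k+1}$ is not
divisible by $q$. Define $\phi:\Lambda_q\to\F_q$ to be $P\bmod q$ on $\Z^{k+1}$
and $0$ elsewhere. Then $\phi\ne0$, but $\phi$ vanishes on $\Lambda_q\cap\Omega$.

The group ring $\F_q[\Lambda_q]$ acts on functions $\Lambda_q\to\F_q$ by
translation. Its augmentation ideal $I$ is generated by the operators
\[
 \nabla_\bv g(\bu)=g(\bu+\bv)-g(\bu),
\]
where $\bv$ runs through any set of generators of $\Lambda_q$. Let
$\nabla_0,\nabla_1,\ldots,\nabla_k$ correspond to the vector $(1/q,\mathbf 0)$
and to the unit vectors of $\Z^k$. In characteristic $q$ we have
$\nabla_0^q=\nabla_{(1,\mathbf 0)}$. Differences along vectors of $\Z^{k+1}$
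commute with extension by zero. On polynomials, $\nabla_{(1,\mathbf 0)}$ lowers
the weighted degree by at least $q$, and each of $\nabla_1,\ldots,\nabla_k$
lowers it by at least $1$. Hence
\[
 \nabla_0^j\nabla_1^{\nu_1}\cdots\nabla_k^{\nu_k}\phi=0
 \qquad\text{if}\quad q\lfloor j/q\rfloor+|\nu|\ge D .
\]
In particular, $I^{D+q}\phi=0$.

Let $l$ be maximal with $I^l\phi\neq0$, so that $0\le l<D+q$. Since $\cC$ is
admissible, there are vectors $\bv_i=\bc_i'-\bc_i\in\Lambda_q$ with
$\bc_i,\bc_i'\in\cC$ such that
$g=\nabla_{\bv_1}\cdots\nabla_{\bv_l}\phi\ne0$. As $Ig=0$, the function $g$ is
constant. Choose $\bu\in\Lambda_q$ with
$\bu-\bc_1-\cdots-\bc_l\in[0,1]^{k+1}$. For every subset
$\cJ\subseteq\{1,\ldots,l\}$, convexity gives
\[
 \bu+\sum_{i\in\cJ}\bv_i\in l\,\cC+[0,1]^{k+1}\subseteq\Omega .
\]
The value $g(\bu)$ is a linear combination of the values of $\phi$ at these
points. So $g(\bu)=0$, which is a contradiction.
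\end{proof}

The resulting inequality resembles the Liouville inequality that we would have if
$z$ had a $q$th root in $\K$ congruent to $1$ modulo $\fa$.

\begin{lemma}\label{lem:convex}
Assume that~\eqref{eq:cong} holds, that $q$ is prime and that $z\ne1$. Let $\cC$
be admissible, and let $B\ge1$ be such that $|\bu|\le B$ on $\cC$. Then for
$0<\theta<1$ we have
\[
 (1-\theta)\deg\fa\le(1+\theta)h(\cC)+2\theta^{-k-1}\log(12B).
\]
\end{lemma}

\begin{proof}
Let $E=\lceil\theta D\rceil$ and let $\Sigma_0$ be the set given by
Lemma~\ref{lem:zero} for $\cP_{D+E-1}$. Take $\bu_0=(1,\mathbf0)$. Then
\[
 \Sigma\subseteq(D+E+q)\cC+[0,2]^{k+1},
\]
so for large $D$ we can apply Lemma~\ref{lem:det} with $2B$ in place of $B$. As
$D\to\infty$, with all other data fixed, we have
$\dim\cP_D\sim D^{k+1}/(q\,(k+1)!)$, and thus $n_0/n_1\to1+\theta^{-k-1}$. We
divide by $D$ and pass to the limit.
\end{proof}

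\subsection{A bound for several primes at once}
We return to the setting of Theorem~\ref{thm:Spart} and put
\[
 H=Nh(a),\qquad L=\log N,\qquad \lambda=M/N.
\]
We have
\begin{equation}\label{eq:w}
 \log\|w\|_v=\lambda\log\|z\|_v+\beta_v,\qquad
 \beta_v=\lambda\log\|b_1\|_v-\log\|b_2\|_v,
\end{equation}
and
\begin{equation}\label{eq:sizes}
 \sum_v\bigl|\log\|z\|_v\bigr|=2h(z)\ll H,\qquad \sum_v|\beta_v|\ll1 .
\end{equation}

\begin{lemma}\label{lem:several}
Let $J\ge1$ be an integer. If $w\equiv1\pmod\fa$ and $z\equiv1\pmod{\fa^J}$, then
$\deg\fa\ll\sqrt{H/J}$.
\end{lemma}

\begin{proof}
We may assume that $\fa\ne\fo$. Then $J\ll J\deg\fa\le h(z-1)\ll H$, so the
integer $U=\lceil\sqrt{H/J}\,\rceil$ satisfies $U\ll\sqrt{H/J}$. We apply
Lemma~\ref{lem:det} with
\[
 k=1,\quad \gamma_1=w,\quad q=J,\quad E=\lceil J/3\rceil,\quad D=2E-1.
\]
Since $D+E-1\le J$, the space $\cP_{D+E-1}$ consists of polynomials in $y$ alone,
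of degree less than $J$. In particular $n_0\le 3n_1=3E$.

Consider the $2JU$ points $(x,y)=(-\lfloor\lambda y\rfloor,y)$ with
$0\le y<2JU$. For some $2J$ of them the numbers $x+\lambda y\in[0,1)$ lie in one
interval of length $1/U$. These points form a set $\Sigma_0$ which determines
$\cP_{D+E-1}$. Let $\bu_0$ be the difference of two distinct points of
$\Sigma_0$. Then $\psi(\bu_0)\neq1$, because $z$ and $w$ are multiplicatively
independent.

On $\Sigma$ we have $|x|+|y|\le10JU$, so we may take $B=30U$. Moreover,
$x+\lambda y$ stays in an interval of length $2/U$, and by~\eqref{eq:w}
\[
 \psi_v(x,y)=(x+\lambda y)\log\|z\|_v+y\beta_v .
\]
The product formula for $z$ and~\eqref{eq:sizes} give $h(\Sigma)\ll H/U+JU$.
Thus Lemma~\ref{lem:det} yields $J\deg\fa\ll H/U+JU\ll\sqrt{HJ}$.
\end{proof}

\subsection{A sharper bound for one prime}

\begin{lemma}\label{lem:one}
Let $0<\varepsilon<1/2$, let $N$ be large in terms of $\K$, $b_1$, $b_2$ and
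$\varepsilon$, and let $N^\varepsilon\le|M|\le N^{1-\varepsilon}$. Then every
$\fp\in\supp(w-1)$ satisfies
\[
 \ord_\fp(z-1)<2Y,\qquad\text{where}\quad Y=\varepsilon^2H/L^2 .
\]
\end{lemma}

\begin{proof}
Suppose that $\ord_\fp(z-1)\ge2Y$. Lemmas~\ref{lem:logs} and~\ref{lem:several}
show that
\begin{equation}\label{eq:range}
 \Nm\fp>\sqrt N\qquad\text{and}\qquad\deg\fp\ll L/\varepsilon .
\end{equation}
In particular $b_1$ is a unit at $\fp$, and hence so is $a$. We fix
$\eta\in(0,1/4)$, small in terms of $\K$, $b_1$, $b_2$ and $\varepsilon$, and
assume that $N$ is large in terms of $\eta$ as well. Put
\[
 R=N^{\varepsilon/6},\qquad s=\eta\varepsilon^2/L,\qquad t=\eta L .
\]

\subsubsection*{--- Auxiliary integers}
Let $V=(\Nm\fp/R)^{1/d}\ge1$. There are $\gg V^d$ non-zero $\rho\in\fo$ whose
conjugates all have modulus at most $V$. As $(2V)^d<\Nm\fp$, they are distinct
and non-zero modulo $\fp$. There are $\gg R\Nm\fp$ pairs $(j,\rho)$ formed by such
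a $\rho$ and an integer $0\le j\le R^2$. So $\gg R$ of the pairs give the same
residue class $\rho a^{Mj}$ modulo $\fp$, and these pairs have distinct values of
$j$. We thus obtain a set of integers $\cJ\subseteq[0,R^2]$ with $\#\cJ\gg R$, and
elements $\rho_j$ for $j\in\cJ$, such that the numbers $\rho_ja^{Mj}$ are units
at $\fp$ and are congruent to each other modulo $\fp$. Furthermore,
\begin{equation}\label{eq:rho}
 \sum_v\max_{j\in\cJ}\log\|\rho_j\|_v\le\log V
 =\deg\fp-\frac{\varepsilon L}{6d}.
\end{equation}

\subsubsection*{--- The auxiliary prime}
We claim that there is a prime $q\in(Y,2Y]$ such that $\vartheta=q\lambda$
satisfies
\begin{alignat}{2}
 \dist(m\vartheta,\Z)&>s &\qquad&\text{for } 1\le m\le t,\label{eq:short}\\
 \Bigl|\sum_{j\in\cJ}\ee(mj\vartheta)\Bigr|&\le\frac{\#\cJ}{L^3}
 &&\text{for } 1\le m\le L^2,\label{eq:sums}
\end{alignat}
where $m$ runs through the integers.

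Let $\cB$ be the set of $\vartheta\in\R/\Z$ which violate one of these
conditions. Moving $\vartheta$ by at most $N^{-\varepsilon/2}=R^{-3}$ changes the
left-hand side of~\eqref{eq:short} by at most $tR^{-3}\le s$. It changes the
left-hand side of~\eqref{eq:sums} by at most
$2\pi L^2R^{-1}\#\cJ\le\#\cJ/(2L^3)$. For each $m$, Parseval's identity shows that
the sum in~\eqref{eq:sums} has modulus at least $\#\cJ/(2L^3)$ on a set of measure
at most $4L^6/\#\cJ$. So the points within distance $N^{-\varepsilon/2}$ of $\cB$
form a set of measure at most
\[
 4st+4L^8/\#\cJ\le2\eta^2 .
\]
Since $Y\ge N^{1-\varepsilon}$ and $\eta$ is small, the claim follows from
Lemma~\ref{lem:primes}. We fix such a prime $q$, and note that
$z\equiv1\pmod{\fp^q}$.

\subsubsection*{--- A covering of the plane}
Distances and discs in $\R^2$ now refer to the norm
\[
 |(\sigma,\tau)|_*=\sqrt{(\sigma/s)^2+(\tau/t)^2}.
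\]
Consider the following lattice of covolume $1$, and its dual:
\[
 \Gamma=\{(l+m\vartheta,m):~l,m\in\Z\},\qquad
 \Gamma^\vee=\{(m,l-m\vartheta):~l,m\in\Z\}.
\]
Put $p_j=(j\vartheta,0)$. We show that every $u\in\R^2$ is at distance less than
$1$ from $p_j+\Gamma$ for some $j\in\cJ$.

Fix a real Schwartz function $\Phi$ on $\R^2$ such that $\widehat\Phi$ has compact
support, $\widehat\Phi(0)>0$, and $\Phi(\sigma,\tau)\le0$ for
$\sigma^2+\tau^2\ge1$. For instance, take
$(1-\sigma^2-\tau^2)\,\Theta(C\sigma,C\tau)^2$, where $\Theta\ne0$ is real,
$\widehat\Theta$ is smooth with compact support, and $C$ is large. Let
$\Phi_1(\sigma,\tau)=\Phi(\sigma/s,\tau/t)$. By Poisson summation,
\[
 \sum_{j\in\cJ}\sum_{g\in\Gamma}\Phi_1(u-p_j-g)
 =st\sum_{\xi\in\Gamma^\vee}\widehat\Phi(s\xi_1,t\xi_2)\,\ee(\xi\cdot u)
 \sum_{j\in\cJ}\ee(-\xi_1j\vartheta).
\]
A vector $\xi=(m,l-m\vartheta)$ contributes only if $|m|\ll1/s$ and
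$|l-m\vartheta|\ll1/t$. For large $N$ this forces $|m|\le L^2$ and
$|l-m\vartheta|<1/2$. So there is at most one term for each $m$, and for $m=0$ it
is the term with $\xi=0$. By~\eqref{eq:sums} the right-hand side equals
\[
 st\,\#\cJ\left(\widehat\Phi(0)+O(1/L)\right)>0 .
\]
Hence some term on the left is positive, which proves our assertion.

Choose a maximal family $j_1,\ldots,j_k\in\cJ$ for which the cosets
$p_{j_i}+\Gamma$ are at distance at least $1$ from each other. Then the open discs
of radius $2$ centred at the points of
\begin{equation}\label{eq:centres}
 \bigcup_{i=1}^k\left(p_{j_i}-p_{j_1}+\Gamma\right)
\end{equation}
cover $\R^2$. By~\eqref{eq:short} and $s<1$, every non-zero vector of $\Gamma$ has
norm greater than $1$. So the open discs of radius $1/2$ about the points
$p_{j_i}$ embed in $\R^2/\Gamma$ with disjoint images. Each has area $\pi st/4$,
whence
\begin{equation}\label{eq:k}
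 k\le\frac{4}{\pi\eta^2\varepsilon^2}.
\end{equation}

\subsubsection*{--- The convex body}
We use the notation of Section~\ref{sec:det} with $\fa=\fp$ and
\[
 \gamma_1=w,\qquad
 \gamma_i=\frac{\rho_{j_i}a^{Mj_i}}{\rho_{j_1}a^{Mj_1}}\quad(2\le i\le k).
\]
Then~\eqref{eq:cong} holds. Define the linear forms
\[
 \chi=\sum_{i=2}^k(j_i-j_1)y_i,\qquad \sigma=qx+\vartheta(y_1+\chi),
\]
and let
\[
 \cC=\bigl\{(x,\by):~|(\sigma,y_1)|_*\le2,\quad y_2,\ldots,y_k\ge0,\quad
 y_2+\cdots+y_k\le1\bigr\}.
\]
In the coordinates $\sigma,y_1,\ldots,y_k$ this is the product of a disc and a
simplex.

We check that $\cC$ is admissible. Let $\cW$ be the set of points of $\Lambda_q$
for which $(y_2,\ldots,y_k)$ is a vertex of the simplex. It contains $0$ and
generates $\Lambda_q$, and its image under $(\sigma,y_1)$ is the
set~\eqref{eq:centres}. Join two points of $\cW$ if the open discs of radius $2$
about their images meet. These discs cover the connected space $\R^2$, so the
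resulting graph is connected. The difference of two adjacent points lies in
$\cC-\cC$. Therefore $\Lambda_q\cap(\cC-\cC)$ generates $\Lambda_q$.

\subsubsection*{--- Combining the bounds}
We have $|\lambda|\le R^{-6}$. So on $\cC$ we have $|y_1|\le2\eta L$,
$|\lambda\chi|\le1$ and
\[
 |x|\le2s/q+|\lambda|(2t+R^2)\le1 .
\]
Thus we may take $B=L$ in Lemma~\ref{lem:convex}. From~\eqref{eq:w} and
$\log\|a^M\|_v=\lambda\log\|zb_1\|_v$ we derive
\[
 \psi_v(x,\by)=\frac\sigma q\log\|z\|_v+y_1\beta_v+\lambda\chi\log\|b_1\|_v
 +\sum_{i=2}^ky_i\log\|\rho_{j_i}/\rho_{j_1}\|_v .
\]
On $\cC$ the last sum is at most
$\max_i\log\|\rho_{j_i}\|_v-\log\|\rho_{j_1}\|_v$. Also $|\sigma|\le2s$ there, and
$sH/q\le sH/Y=\eta L$. Using~\eqref{eq:sizes}, \eqref{eq:rho} and the product
formula, we obtain
\[
 h(\cC)\le\deg\fp-\frac{\varepsilon L}{6d}+O(\eta L+1)
 \le\deg\fp-\frac{\varepsilon L}{7d},
\]
since $\eta$ is small. Now Lemma~\ref{lem:convex} gives, for $0<\theta<1$,
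\[
 \frac{\varepsilon L}{7d}\le2\theta\deg\fp+2\theta^{-k-1}\log(12L).
\]
Take for $\theta$ a small constant multiple of $\varepsilon^2$.
By~\eqref{eq:range}, the first term on the right is then at most
$\varepsilon L/(14d)$. In view of~\eqref{eq:k} we conclude that
$L\ll_\varepsilon\log(12L)$, which is false for large $N$.
\end{proof}

\subsection{Concluding the proof}
For $J\ge1$ let $\fa_J$ be the product of the primes $\fp\in\cT$ with
$\ord_\fp(z-1)\ge J$. We may assume that $\fa_1\ne\fo$. Let $J_0$ be the largest
$J$ with $\fa_J\neq\fo$. By Lemma~\ref{lem:several},
\begin{equation}\label{eq:layers}
 h_\cT\left((z-1)^{-1}\right)=\sum_{J=1}^{J_0}\deg\fa_J
 \ll\sum_{J=1}^{J_0}\sqrt{H/J}\ll\sqrt{HJ_0}.
\end{equation}
Let $\fp\mid\fa_{J_0}$. If $\Nm\fp\le\sqrt N$, then Lemma~\ref{lem:logs} gives
$J_0\ll\sqrt N\,h(a)L\ll H/L^2$. If $\Nm\fp>\sqrt N$, then
Lemma~\ref{lem:several} gives $J_0\ll H/L^2$ as well. So~\eqref{eq:layers}
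implies~\eqref{eq:first}. Under the additional assumptions of the theorem,
Lemma~\ref{lem:one} gives $J_0<2\varepsilon^2H/L^2$, and~\eqref{eq:layers}
implies~\eqref{eq:second}.

\section{Proofs of Theorems~\ref{thm:dyn}, \ref{thm:poly} and~\ref{thm:lac}}

\subsection{The contribution of the earlier terms}

\begin{lemma}\label{lem:sum}
Let $b_1,b_2\in\K^*$, $\kappa>1$ and $\delta>0$, and let $N$ be large in terms of
these data, $\K$ and $\cS$. Let $a\in\K^*$ not be a root of unity, and put
$z=a^N/b_1$. Let $\cE$ be a set of integers $M_1,\ldots,M_l$ with
$1\le|M_i|\le N$ and $|M_{i+1}|\ge\kappa|M_i|$. Suppose that $z$ and $a^M/b_2$ are
multiplicatively independent for each $M\in\cE$. Then
\[
 h_\cT\left((z-1)^{-1}\right)\le\delta Nh(a),\quad\text{where}\quad
 \cT=\cS\cup\bigcup_{M\in\cE}\supp\left(a^M/b_2-1\right).
\]
\end{lemma}

\begin{proof}
For large $N$ we have $z\ne1$. By Lemma~\ref{lem:logs}, the places of $\cS$
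contribute $O_\cS(h(a)\log N)$. Let $0<\varepsilon<1/2$. The set $\cE$ has
$O_\kappa(\log N)$ elements, and all but $O_\kappa(\varepsilon\log N+1)$ of them
satisfy $N^\varepsilon\le|M|\le N^{1-\varepsilon}$. We apply~\eqref{eq:second} to
the elements in this range and~\eqref{eq:first} to the others. For $N\ge c_2$
their total contribution is
\[
 O_\kappa\bigl((\varepsilon+1/\log N)Nh(a)\bigr),
\]
with a constant which does not depend on $\varepsilon$. It remains to choose first
$\varepsilon$ small and then $N$ large.
\end{proof}

Multiplicatively dependent pairs are handled by an elementary estimate.

\begin{lemma}\label{lem:dep}
Let $z,u\in\K^*$ be multiplicatively dependent, and suppose that neither is a root
of unity. Let $\cT\subseteq\supp(u-1)$ consist of primes which are unramified
over $\Q$ and do not divide $2$. Then
\[
 h_\cT\left((z-1)^{-1}\right)\le h(u)+\log h(z)+O(1).
\]
\end{lemma}

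\begin{proof}
The group generated by $z$ and $u$ has rank $1$. So $z=\zeta\gamma^i$ and
$u=\zeta'\gamma^j$, where $\gamma\in\K^*$, $ij\ne0$, and $\zeta,\zeta'\in\K$ are
roots of unity. Here $|i|=h(z)/h(\gamma)\ll h(z)$. If $W$ is the number of roots
of unity in $\K$, then $z^{jW}=u^{iW}$. For $\fp\in\cT$ with
$z\equiv1\pmod\fp$ we therefore have
\[
 \ord_\fp(z-1)\le\ord_\fp(u^{iW}-1)=\ord_\fp(u-1)+\ord_\fp(iW).
\]
Summing over these $\fp$ gives the bound $h(u-1)+\log|iW|$.
\end{proof}

We compare these bounds with the following observation. If $z=a^N/b_1$, where $a$
is not a root of unity and $N$ is large, then
\begin{equation}\label{eq:total}
 h\left((z-1)^{-1}\right)\ge Nh(a)-h(b_1)-\log2>\tfrac12Nh(a).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lac}}
Enlarge $\cS$ so that $b\in\fo_\cS^*$. We apply Lemma~\ref{lem:sum} with
$b_1=b_2=b$, $N=u_n$, $\cE=\{u_0,\ldots,u_{n-1}\}$ and $\delta=1/2$. The
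independence condition holds since $a$ and $b$ are multiplicatively independent.
By~\eqref{eq:total}, there is a prime $\fp\notin\cT$ with $z\equiv1\pmod\fp$.
This prime is a primitive divisor of $a^{u_n}-b$.

\subsection{Proof of Theorem~\ref{thm:poly}}
A primitive divisor in a finite extension of $\K$ lies over a primitive divisor in
$\K$. So we may enlarge $\K$ and $\cS$ in a way which does not depend on $a$.
Constants may now depend on $\K$, $F$, $r$ and $\cS$.

Let $\cZ\subseteq\overline\K^*$ be the set of roots of $F$. We claim that there are
$b\in\overline\K^*$ and $\iota\in\{0,1\}$ such that
\begin{equation}\label{eq:b}
 b^{r^\iota}\in\cZ,\qquad
 b\ne c^{r^k}\quad\text{for all } c\in\cZ,\ k\ge1-\iota .
\end{equation}
To see this, consider the map $X\mapsto X^r$. Suppose first that some element of
$\cZ$ is not periodic. On the finite set of such elements, the relation of being
an iterated image is a strict partial order. So one of them, $b$, is not an
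iterated image of any of them. It is not an iterated image of a periodic point
either, and we take $\iota=0$. Suppose next that all elements of $\cZ$ are
periodic. Each has $|r|\ge2$ preimages, only one of which is periodic. We then take
$\iota=1$ and let $b$ be a preimage which is not periodic. This proves the claim.

We may assume that $\fo_\cS^*$ contains $2$, $b$, the elements of $\cZ$, the
leading coefficient of $F$, the discriminant of $\K$, and $\zeta-1$ for every root
of unity $\zeta\ne1$ in $\K$. Let $n$ be large and put
\[
 l=n-\iota,\qquad N=|r|^l,\qquad H=Nh(a),\qquad z=a^{r^l}/b .
\]
Then $z$ is not a root of unity. Consider the pairs $(m,c)$ with $0\le m<n$ and
$c\in\cZ$ for which
\[
 w_{m,c}=a^{r^m}/c\neq1 .
\]
For each of them let $\cT_{m,c}$ be the set of primes $\fp\notin\cS$ with
$z\equiv w_{m,c}\equiv1\pmod\fp$.

First take the pairs for which $z$ and $w_{m,c}$ are multiplicatively independent.
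For each $c\in\cZ$ we apply Lemma~\ref{lem:sum} with $b_1=b$, $b_2=c$, $\kappa=2$
and $\delta=1/(4\#\cZ)$. If $r^l<0$, we apply it to $a^{-1}$ and the exponents
$-r^m$. It follows that $\cS$ and these sets $\cT_{m,c}$ together contribute at
most $H/4$ to $h((z-1)^{-1})$.

Now take a pair for which $z$ and $w=w_{m,c}$ are multiplicatively dependent and
$\cT_{m,c}\ne\varnothing$. By~\eqref{eq:b},
\[
 w'=w^{r^{l-m}}/z=b/c^{r^{l-m}}\neq1 .
\]
Both $w$ and $w'$ are congruent to $1$ modulo every prime of $\cT_{m,c}$. By the
choice of $\cS$, neither is a root of unity. Since $h(w)\ll|r|^mh(a)$ and
$h(w')\ll|r|^{l-m}$, one of them has height $O(\sqrt H)$. We take it as $u$ in
Lemma~\ref{lem:dep}, and see that $\cT_{m,c}$ contributes $O(\sqrt H)$. There are
$O(n)$ such pairs and $H\gg2^n$, so together they contribute at most $H/4$.

By~\eqref{eq:total}, there is a prime $\fp\notin\cS$ with $z\equiv1\pmod\fp$ which
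lies in none of the sets $\cT_{m,c}$. Then $a$ is a unit at $\fp$ and
$a^{r^n}\equiv b^{r^\iota}\pmod\fp$. So $\fp$ divides $F(a^{r^n})$, which is
non-zero for large $n$. For $m<n$, the value $F(a^{r^m})$ is either zero or a unit
at $\fp$. Thus $\fp$ is a primitive divisor.

\subsection{Proof of Theorem~\ref{thm:dyn}}
We first find a non-constant $G\in\overline\K(X)$ and a sign such that
\begin{equation}\label{eq:semi}
 f(G(X))=G(X^{\pm r}).
\end{equation}
Let $\phi$ denote a conjugating M\"obius transformation. If
$f=\phi\circ X^{\pm r}\circ\phi^{-1}$, we take $G=\phi$. If
$f=\phi\circ(\pm T_r)\circ\phi^{-1}$, we choose $\zeta$ with $\zeta^{r-1}=\pm1$ and
take
\[
 G(X)=\phi\left(\zeta X+(\zeta X)^{-1}\right),
\]
with the exponent $+r$ in~\eqref{eq:semi}. In both cases $G(0)$ and $G(\infty)$ are
exceptional for $f$, and hence are non-zero. So $G=F/Q$ with coprime polynomials
$F$ and $Q$ such that $F(0)\ne0$ and $\deg F\ge\max\{1,\deg Q\}$.

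Choose $a$ with $G(a)=\alpha$. Then $f^{(n)}(\alpha)=G(a^{(\pm r)^n})$. As $\alpha$
is wandering, $a$ is not $0$, $\infty$ or a root of unity. We enlarge $\K$ so that
it contains $a$ and the coefficients of $F$ and $Q$. In the case of a power map we
have $a=\phi^{-1}(\alpha)$, so the enlarged field does not depend on $\alpha$.

We also enlarge $\cS$ so that the non-zero coefficients of $F$ and $Q$ and their
resultant are $\cS$-units. Let $\fp\notin\cS$ and $x\in\K$. If $x$ is not integral
at $\fp$, then neither $F(x)$ nor $G(x)$ has positive order at $\fp$. If $x$ is
integral at $\fp$, then so are $F(x)$ and $Q(x)$, and one of them is a unit. Hence
$\ord_\fp G(x)>0$ if and only if $\ord_\fp F(x)>0$. The result now follows from
Theorem~\ref{thm:poly}.

\section{Proof of Theorem~\ref{thm:mult}}

We have $f(X)=A(X-\gamma)^r+\gamma$ for some $A\ne0$ and $\gamma$. Since $0$ is not
periodic, $\gamma\ne0$. Thus $0$ is not exceptional, and $f^{(n)}$ has $r^n$
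distinct roots. If $h(x)$ is large then $h(f(x))>h(x)$. So, taking $c_6$ large, we
may assume that $\alpha$ is wandering and that its orbit avoids $0$.

Enlarge $\cS$ so that $f\in\fo_\cS[X]$ and $A\in\fo_\cS^*$. If a prime
$\fp\notin\cS$ divides a term of the orbit, then all terms are integral at $\fp$.
Hence a primitive divisor $\fp\notin\cS$ of $f^{(n)}(\alpha)$ satisfies
$\ord_\fp f^{(m)}(\alpha)=0$ for all $m<n$. So the last assertion of the theorem
follows from the existence of primitive divisors.

By Theorem~\ref{thm:dyn}, such a divisor exists for all $n\ge n_0$, where $n_0$
does not depend on $\alpha$. Now let $n<n_0$ and $r^n\ge3$. Choose a finite set
$\cS'\supseteq\cS$ such that $\fo_{\cS'}$ is a principal ideal domain and the
non-zero numbers $f^{(k)}(0)$, $1\le k<n_0$, are $\cS'$-units. A prime outside
$\cS$ which divides both $f^{(n)}(\alpha)$ and $f^{(m)}(\alpha)$, where $m<n$, also
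divides $f^{(n-m)}(0)$. So every prime divisor of $f^{(n)}(\alpha)$ outside $\cS'$
is primitive.

Suppose that there is no such prime divisor. Write $\alpha=x/y$ with coprime
$x,y\in\fo_{\cS'}$. Then
\[
 y^{r^n}f^{(n)}(x/y)\in\fo_{\cS'}^* .
\]
After multiplying $x$ and $y$ by an $\cS'$-unit, we may assume that this value lies
in a fixed set of representatives of the finite group
$\fo_{\cS'}^*/(\fo_{\cS'}^*)^{r^n}$. By~\cite[Theorem~3]{GY}, applied over a
splitting field, if a binary form has at least three pairwise non-proportional
linear factors, then the pairs of $\cS'$-integers at which it takes a given non-zero
value have effectively bounded height. This bounds $h(\alpha)$ in terms of $\K$,
$f$ and $\cS$. We choose $c_6$ larger than these finitely many bounds, which
completes the proof.

\begin{thebibliography}{99}

\bibitem{Survey} R. Benedetto et al., `Current trends and open problems in
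arithmetic dynamics', \textit{Bull. Amer. Math. Soc.}, \textbf{56} (2019),
611--685.

\bibitem{BOSS} A. B\'erczes, A. Ostafe, I. E. Shparlinski and J. H. Silverman,
`Multiplicative dependence among iterated values of rational functions modulo
finitely generated groups', \textit{Int. Math. Res. Notices}, \textbf{2021}
(2021), 9045--9082.

\bibitem{Bom} E. Bombieri, `Effective Diophantine approximation on
$\mathbf G_m$', \textit{Ann. Scuola Norm. Sup. Pisa}, \textbf{20} (1993), 61--89.

\bibitem{Bug} Y. Bugeaud, `Linear forms in two $m$-adic logarithms and
applications to Diophantine problems', \textit{Compositio Math.}, \textbf{132}
(2002), 137--158.

\bibitem{BL} Y. Bugeaud and M. Laurent, `Minoration effective de la distance
$p$-adique entre puissances de nombres alg\'ebriques', \textit{J. Number Theory},
\textbf{61} (1996), 311--342.

\bibitem{DH} K. Doerksen and A. Haensch, `Primitive prime divisors in zero orbits
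of polynomials', \textit{Integers}, \textbf{12} (2012), 465--472.

\bibitem{EG} J.-H. Evertse and K. Gy\H ory, \textit{Unit equations in Diophantine
number theory}, Cambridge Univ. Press, 2015.

\bibitem{FG} X. Faber and A. Granville, `Prime factors of dynamical sequences',
\textit{J. Reine Angew. Math.}, \textbf{661} (2011), 189--214.

\bibitem{Gr} A. Granville, `Using dynamical systems to construct infinitely many
primes', \textit{Amer. Math. Monthly}, \textbf{125} (2018), 483--496.

\bibitem{GNT} C. Gratton, K. Nguyen and T. J. Tucker, `$ABC$ implies primitive
prime divisors in arithmetic dynamics', \textit{Bull. Lond. Math. Soc.},
\textbf{45} (2013), 1194--1208.

\bibitem{GY} K. Gy\H ory and K. Yu, `Bounds for the solutions of $S$-unit
equations and decomposable form equations', \textit{Acta Arith.}, \textbf{123}
(2006), 9--41.

\bibitem{IS} P. Ingram and J. H. Silverman, `Primitive divisors in arithmetic
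dynamics', \textit{Math. Proc. Cambridge Philos. Soc.}, \textbf{146} (2009),
289--302.

\bibitem{Kr} H. Krieger, `Primitive prime divisors in the critical orbit of
$z^d+c$', \textit{Int. Math. Res. Notices}, \textbf{2013} (2013), 5498--5525.

\bibitem{LS} R. Li and I. E. Shparlinski, `Effective bounds on multiplicatively
dependent orbits of integer polynomials modulo $\cS$-integers',
\textit{Preprint}, arXiv, January 2020.

\bibitem{Mat} E. M. Matveev, `An explicit lower bound for a homogeneous rational
linear form in the logarithms of algebraic numbers II', \textit{Izv. Math.},
\textbf{64} (2000), 1217--1269.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, `The large sieve',
\textit{Mathematika}, \textbf{20} (1973), 119--134.

\bibitem{Pa} H. Pasten, `A bound related to the $abc$ conjecture',
\textit{Preprint}, 2026, arXiv:2612.02284.

\bibitem{Rice} B. Rice, `Primitive prime divisors in polynomial arithmetic
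dynamics', \textit{Integers}, \textbf{7} (2007), A26.

\bibitem{Sch} A. Schinzel, `Primitive divisors of the expression $A^n-B^n$ in
algebraic number fields', \textit{J. Reine Angew. Math.}, \textbf{268/269} (1974),
27--33.

\bibitem{St} C. L. Stewart, `On divisors of Lucas and Lehmer numbers',
\textit{Acta Math.}, \textbf{211} (2013), 291--314.

\bibitem{Yu} K. Yu, `$p$-adic logarithmic forms and group varieties III',
\textit{Forum Math.}, \textbf{19} (2007), 187--280.

\bibitem{Zh} R. Zhang, `A subexponential upper bound for $\log c$ in the $abc$
conjecture', \textit{Preprint}, 2026 (as cited in~\cite{Pa}).

\bibitem{Zs} K. Zsigmondy, `Zur Theorie der Potenzreste', \textit{Monatsh. Math.
Phys.}, \textbf{3} (1892), 265--284.

\end{thebibliography}
\end{document}
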